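\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cR}{{\cal R}}

\begin{document}
\title{Accuracy of the Hall plateaux of a two-dimensional\\
electron gas in arbitrary magnetic and electric fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An ideal two-dimensional electron gas is studied in a magnetic field and an
electric potential that are only assumed to be square integrable. Its
thermodynamic potential and the deviation of its filling factor from an
integer are bounded at every temperature. The error is an integral of the
amount by which the fields leave a prescribed window, with an explicit
constant. No derivative or correlation length enters, the magnetic field may
change sign, and no spectral gap is needed. The estimate is of optimal order
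in the size of the perturbation and in the Landau index. It is extended to
samples with hard walls and applied to Gaussian random magnetic fields. Two
criteria for exact quantization of the Kubo conductance are also given.
\end{abstract}

\newpage

The Hall conductance of a two-dimensional electron gas is an integral multiple
of $e^2/h$ to a precision far higher than the homogeneity of any sample
\cite{Klitzing}. Gauge invariance and topology account for this when the Fermi
level lies in a gap \cite{Laughlin,TKNN} or among localized states
\cite{Bellissard}. Ho, Khalilov and Yang \cite{HKY} took a thermodynamic route.
They computed the thermodynamic potential (TP) of the ideal gas in a uniform
magnetic field crossed with a very weak uniform electric field. They identified
$h\sigma_{yx}/e^2$ with the filling factor, that is, the number of electrons
per flux quantum, and found it to be an integer at low temperature.

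That calculation needs the explicit Landau spectrum. A non-uniform magnetic
field is hard to treat as a perturbation, since the vector potential depends on
it non-locally and the energy levels are not monotone in it. Erd\H os and
Hasler \cite{EH} showed that the gaps between the local Landau levels of a
positive field survive, up to margins controlled by the largest gradients of
the fields. Kordyukov \cite{Kordyukov} and Charles \cite{Charles} obtained such
gaps for smooth non-vanishing fields in the strong field limit, and Charles
counted the states between them. Rozenblum and Tashchiyan \cite{RT} studied the
asymptotic accumulation of eigenvalues at a Landau level under smooth decaying
perturbations. Lieb--Thirring inequalities are known for electric perturbations
of a uniform field \cite{LT}. None of these results says how well the filling
factor is quantized in a rough field, such as a Gaussian random one, whose
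fluctuations close the gaps and occasionally reverse its sign.

We answer this question here. The main result is the inequality (\ref{main})
below, which holds for all square integrable fields and gives the bounds
(\ref{TP}) and (\ref{fill}) on the TP and the filling factor. Its proof joins
two known ideas. One is the commutation argument by which Iwatsuka
\cite{Iwatsuka} located the essential spectrum in an asymptotically uniform
field. The other is Rumin's method for kinetic energy inequalities
\cite{Rumin}, as used at positive density in \cite{FLLS}.

We take units with $\hbar=2m=e/c=k_B=1$. Electrons with spin projection $s/2$
have the Hamiltonian
\begin{equation}
H_s=\Pi^2+sg^*B({\bf r})+V({\bf r}),\qquad \Pi=-i\nabla-{\bf A},\qquad s=\pm1,
\label{H}
\end{equation}
where $B=\nabla\times{\bf A}$. As in \cite{HKY}, $g^*=gm/2m_0$ lies in $[0,1]$.
To begin with, the sample is a rectangle of sides $L_x,L_y$ with magnetic
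periodic boundary conditions, and
\begin{equation}
N_\phi=\frac1{2\pi}\int B
\end{equation}
is a positive integer. The functions $B$ and $V$ are real and square
integrable. Let $\bar B$ be the mean of $B$, and let $\psi$ be a periodic
solution of $\nabla^2\psi=B-\bar B$. We choose
${\bf A}=\bar{\bf A}+(-\partial_y\psi,\partial_x\psi)$, where $\bar{\bf A}$
generates $\bar B$ and includes two boundary phases
$\alpha=(\alpha_x,\alpha_y)$. Then $\psi$ is continuous and
$\nabla\psi\in L^q$ for all finite $q$. All Hamiltonians below are defined by
their quadratic forms on the Sobolev space $H^1$, and have discrete spectrum.
We write $N_X(E)$ for the number of eigenvalues of $X$ strictly below $E$, and
$\cN=N_{H_+}+N_{H_-}$.

Fix any window $0<B_1\le B_2$, $V_1\le V_2$, and suppose that
$B_2\min(L_x,L_y)^2\ge2\pi$. Uniform fields inside the window have their Landau
levels in the intervals $[E^{(1)}_{ns},E^{(2)}_{ns}]$, which we call the bands:
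\begin{equation}
E^{(i)}_{ns}=(2n+1+sg^*)B_i+V_i,\qquad n=0,1,2,\ldots
\label{bands}
\end{equation}
Let $\nu_i(E)$ be the number of pairs $(n,s)$ with $E^{(i)}_{ns}<E$, so that
$\nu_2\le\nu_1$. The actual fields need not lie in the window. We measure their
excess by
\begin{equation}
u({\bf r})=\dist\big(B({\bf r}),[B_1,B_2]\big)
+\dist\big(V({\bf r}),[V_1,V_2]\big).
\label{u}
\end{equation}

The first ingredient is an exact relation between two spectra. With
$a=\Pi_x+i\Pi_y$ one has
\begin{equation}
Q_-\equiv a^\dagger a=\Pi^2-B,\qquad Q_+\equiv aa^\dagger=\Pi^2+B,\qquad
a=e^{-\psi}\bar a\,e^{\psi},
\label{a}
\end{equation}
where $\bar a$ belongs to the uniform field. The kernel of $\bar a$ is the
lowest Landau level, of dimension $N_\phi$, and $\bar a^\dagger$ has no kernel.
Multiplication by $e^{\pm\psi}$ preserves $H^1$, so the kernels of $a$ and
$a^\dagger$ have these same dimensions \cite{AC}. The non-zero eigenvalues of
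$Q_-$ and $Q_+$ agree, with multiplicity. Hence
\begin{equation}
N_{Q_-}(t)=N_\phi+N_{Q_+}(t)\quad(t>0),\qquad N_{Q_\pm}(t)=0\quad(t\le0).
\label{susy}
\end{equation}

The second ingredient estimates the effect of a scalar potential, uniformly in
${\bf A}$. Let $X=\Pi^2+U$, with $U$ bounded and $U\ge-B_2$. For
$\lambda\ge2B_2$ let $P_\lambda$ project on the states with $X<\lambda-B_2$.
The diamagnetic inequality \cite{Simon} says that the magnetic heat kernel is
dominated by the non-magnetic one. Therefore
\[
e^{-\tau X}({\bf r},{\bf r})\le e^{\tau B_2}
\Big(\frac1{L_x}+\frac1{\sqrt{4\pi\tau}}\Big)
\Big(\frac1{L_y}+\frac1{\sqrt{4\pi\tau}}\Big).
\]
Now $P_\lambda\le e^{\tau(\lambda-B_2-X)}$, and $\lambda L_{x,y}^2\ge4\pi$.
Taking $\tau=1/\lambda$ we get
\begin{equation}
P_\lambda({\bf r},{\bf r})\le\frac{\exp(1)}{\pi}\,\lambda\le\lambda .
\label{dens}
\end{equation}
We shall use the variational principle
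\begin{equation}
G_X(E)\equiv\int_{-\infty}^EN_X(t)\,dt=\Tr(E-X)_+
=\max_{0\le\gamma\le1}\Tr(E-X)\gamma ,
\label{G}
\end{equation}
in which the maximum is attained by a projection of finite rank.

Fix $\Lambda\ge2B_2$, put $E_0=\Lambda-B_2$, and let $Y\ge0$ be square
integrable. The choice $\gamma=P_\Lambda$ gives
\begin{equation}
G_{X+Y}(E_0)\ge G_X(E_0)-\Lambda\int Y .
\label{rep}
\end{equation}
To treat $X-Y$, let $\gamma$ project on the span of orthonormal functions
$v_j$, with density $\rho=\sum_j|v_j|^2$. By Bessel's inequality and
(\ref{dens}), $\sum_j|P_\lambda v_j|^2\le\lambda$ at each point. It follows
that $\sum_j|(1-P_\lambda)v_j|^2\ge(\rho/2-\lambda)_+$, and so
\[
\Tr(X-E_0)_+\gamma=\int_\Lambda^\infty d\lambda\sum_j\|(1-P_\lambda)v_j\|^2
\ge\frac12\int(\rho/2-\Lambda)_+^2 .
\]
We also have $\Tr(E_0-X)_+\gamma\le G_X(E_0)$ and
$Y\rho-\frac12(\rho/2-\Lambda)_+^2\le2\Lambda Y+2Y^2$. Thus (\ref{G}) gives
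\begin{equation}
G_{X-Y}(E_0)\le G_X(E_0)+2\int(\Lambda Y+Y^2).
\label{att}
\end{equation}
If $Y=Y_+-Y_-$ takes both signs, then $N_X$ and $N_{X+Y}$ both lie between
$N_{X+Y_+}$ and $N_{X-Y_-}$. From (\ref{rep}) and (\ref{att}) we obtain
\begin{equation}
\int_{-\infty}^{\Lambda-B_2}|N_{X+Y}(t)-N_X(t)|\,dt\le2\int(\Lambda|Y|+Y^2).
\label{shift}
\end{equation}

We now combine (\ref{susy}) and (\ref{shift}). Shift the energy so that
$V_1=0$. Fix $E\ge0$, and put
\[
\Lambda=E+2B_2,\qquad I=\int(\Lambda u+u^2),\qquad M=\lceil E/2B_1\rceil .
\]
Let $\hat B({\bf r})$ and $\hat V({\bf r})$ be the points of $[B_1,B_2]$ and
$[V_1,V_2]$ nearest to $B({\bf r})$ and $V({\bf r})$. The essential step is to
truncate the magnetic field only where it occurs as a scalar potential, and to
leave the vector potential as it is:
\begin{equation}
\hat Q_\pm=\Pi^2\pm\hat B,\qquad \hat H_s=\Pi^2+sg^*\hat B+\hat V .
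\label{hat}
\end{equation}
Each of these operators is an admissible $X$, and differs from the
corresponding operator without a hat by a potential with $|Y|\le u$. Put
$w=|N_{Q_-}-N_{\hat Q_-}|+|N_{Q_+}-N_{\hat Q_+}|$. Then (\ref{shift}) gives
\begin{equation}
\int_{-\infty}^Ew\,dt\le4I,\qquad
\int_{-\infty}^E|N_{H_s}-N_{\hat H_s}|\,dt\le2I .
\label{err}
\end{equation}

Write $F=N_{\hat Q_-}$. Since
$\hat Q_-+2B_1\le\hat Q_+\le\hat Q_-+2B_2$, the relation (\ref{susy}) implies
\[
N_\phi+F(t-2B_2)-w(t)\le F(t)\le N_\phi+F(t-2B_1)+w(t)\qquad(t>0),
\]
and $0\le F(t)\le w(t)$ for $t\le0$. We iterate each inequality until the
argument of $F$ is no longer positive. For $t\le E$ this takes at most $M$
steps, and yields
\begin{align}
F(t)&\le N_\phi\,\#\{n\ge0:2nB_1<t\}+\sum_{j=0}^{M}w(t-2jB_1),\nonumber\\
F(t)&\ge N_\phi\,\#\{n\ge0:2nB_2<t\}-\sum_{j=0}^{M-1}w(t-2jB_2).
\label{iter}
\end{align}
The difference $\hat H_s-\hat Q_-=(1+sg^*)\hat B+\hat V$ lies between the
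non-negative numbers $E^{(1)}_{0s}$ and $E^{(2)}_{0s}$. Consequently
\[
F(t-E^{(2)}_{0s})\le N_{\hat H_s}(t)\le F(t-E^{(1)}_{0s}).
\]
Let $\nu_{is}$ be the part of $\nu_i$ with spin $s$. The bounds (\ref{iter})
contain $2M+1$ translates of $w$, and each has integral at most $4I$ over
$t\le E$. Hence
\begin{equation}
\int_{-\infty}^E\dist\big(N_{\hat H_s},[N_\phi\nu_{2s},N_\phi\nu_{1s}]\big)\,dt
\le(8M+4)I .
\label{hatmain}
\end{equation}
Removing the hat adds $2I$, by (\ref{err}). Finally we sum over $s$ and use
$M+1\le\Lambda/B_1$. The range $E<V_1$ is covered by the case $E=V_1$. This
proves the following.

{\it For all square integrable $B$ and $V$, every window as above, and every
real $E$,}
\begin{equation}
\int_{-\infty}^E\dist\big(\cN(t),[N_\phi\nu_2(t),N_\phi\nu_1(t)]\big)\,dt
\le\cR(\Lambda_E),
\label{main}
\end{equation}
{\it where}
\begin{equation}
\cR(\Lambda)=\frac{16\Lambda}{B_1}\int(\Lambda u+u^2),\qquad
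\Lambda_E=(E-V_1)_++2B_2 .
\label{R}
\end{equation}

When $u=0$ the spectrum lies in the bands. This special case needs only
Iwatsuka's argument, applied to ordered eigenvalues, and we claim no novelty
for it. The content of (\ref{main}) is that an arbitrary excess costs only a
local integral, although it alters ${\bf A}$ throughout the sample.

The order of (\ref{main}) cannot be improved. Take $g^*=0$, $B_1=B_2=B_0$ and
$V_1=V_2=0$. For the uniform field $B=B_0-b$, with $V=0$, $E=2kB_0$ and small
$b>0$, the left side is $2k^2N_\phi b$. The right side is
$128\pi(k+1)^2N_\phi b$ to first order in $b$. Thus the linear term is right,
including its dependence on $k$, up to a numerical factor. For $B=B_0$, $V=-v$
and $E=0$, the left side grows as $v^2L_xL_y/4\pi$ when $v\to\infty$, so the
quadratic term is needed too.

Let us turn to thermodynamics. At temperature $\theta$ and chemical potential
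$\mu$, with $f(t)=(1+e^{(t-\mu)/\theta})^{-1}$, the TP and the electron number
are
\[
\Omega=-\int\cN(t)f(t)\,dt,\qquad N_e=\int\cN(t)\,[-f'(t)]\,dt .
\]
With respect to the probability density $-f'$, the first two moments of
$(t-\mu)_+$ are $\theta\ln2$ and $\pi^2\theta^2/6$. Since $\cR$ is a quadratic
polynomial with non-negative coefficients,
\begin{equation}
\int\cR(\Lambda_t+\delta)\,[-f'(t)]\,dt\le\cR(\Lambda_\mu+\delta+2\theta)
\qquad(\delta\ge0).
\label{mom}
\end{equation}
An integration by parts in the error term now converts (\ref{main}) into
\begin{gather}
\Omega_1-\cR(\Lambda_\mu+2\theta)\le\Omega\le\Omega_2+\cR(\Lambda_\mu+2\theta),
\label{TP}\\
\Omega_i=-\theta N_\phi\sum_{n,s}\ln\Big[1+e^{(\mu-E^{(i)}_{ns})/\theta}\Big].
\nonumber
\end{gather}
These bounds hold for all $\mu$ and $\theta$, whether or not the bands overlap.
For constant $B$ and $V$ the window can be shrunk to a point, and both bounds
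become the exact Landau sum.

Next we estimate the filling factor $\Phi=N_e/N_\phi$. The function $\cN$ is
non-decreasing, so $\cN(t)$ lies between its averages over $[t-\delta,t]$ and
$[t,t+\delta]$. By (\ref{main}),
\[
N_\phi\nu_2(t-\delta)-\frac{\cR(\Lambda_t)}\delta\le\cN(t)\le
N_\phi\nu_1(t+\delta)+\frac{\cR(\Lambda_t+\delta)}\delta .
\]
Suppose that $\mu$ is at a distance at least $\Delta>0$ from the bands, and
that $K$ bands lie below it. We integrate against $-f'$ and use (\ref{mom}).
The two staircases give $\sum f(E^{(2)}_{ns}+\delta)$ and
$\sum f(E^{(1)}_{ns}-\delta)$, whose deviations from $K$ are bounded by
geometric series. The result, for any $0<\delta<\Delta$, is
\begin{equation}
|\Phi-K|\le\frac{2e^{-(\Delta-\delta)/\theta}}{1-e^{-2B_1/\theta}}
+\frac{\cR(\Lambda_\mu+\delta+2\theta)}{\delta N_\phi}.
\label{fill}
\end{equation}
At $\theta=0$ the first term is absent and one may take $\delta=\Delta$. The
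second term depends only on $\bar B$ and the spatial averages of $u$ and $u^2$,
so the bound is uniform in the size of the sample. It gives the accuracy with
which the conductance $\sigma_{yx}=(e^2/h)\Phi$ of \cite{HKY} equals $Ke^2/h$.

The ranges of $\mu$ to which (\ref{fill}) applies are, for $K\ge1$,
\begin{equation}
\begin{array}{ll}
(K-g^*)B_2+V_2<\mu<(K+g^*)B_1+V_1, & K\ \mbox{odd},\\[3pt]
(K-1+g^*)B_2+V_2<\mu<(K+1-g^*)B_1+V_1,\quad & K\ \mbox{even}.
\end{array}
\label{plateau}
\end{equation}
For the value $g^*\approx0.03$ quoted in \cite{HKY} for GaAs, and $V_1=V_2$,
the plateau $K=2$ admits windows up to $B_2/B_1\approx2.9$. The plateau $K=1$
admits only $B_2/B_1\approx1.06$. The crossed uniform fields of \cite{HKY}
correspond to $V=e{\cal E}y$ on $0\le y<L_y$, with $u=0$ and
$V_2-V_1=e{\cal E}L_y$.

The periodic geometry is not essential. Let $D$ be the interior of a
rectifiable Jordan curve, with a hard wall on the curve. Let $B,V\in L^2(D)$,
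and assume that the mean $\bar B$ over $D$ lies in $[B_1,B_2]$. The flux
$N_D=\int_DB/2\pi$ need not be an integer. Take $\theta=0$, let $\mu$,
$\Delta$ and $K$ be as before, and put $\Lambda=\Lambda_\mu+\Delta$. Let $S$ be
the area of the set of points within $\Lambda^{-1/2}$ of the wall. Again we
shift the energy so that $V_1=0$.

Embed $D$ in a large periodic square with integer flux $N_\phi$, setting
$B=\bar B$ and $V=0$ outside $D$. This adds nothing to $\int u$ or $\int u^2$.
Let $X$ be either $\hat H_s$ or the operator $\bar H_s$ of the uniform field.
Denote by $X^{\rm in}$ and $X^{\rm out}$ its Dirichlet restrictions to the two
sides of the wall, and put
$\chi=\min\{1,\Lambda^{1/2}\dist({\bf r},\partial D)\}$. An eigenfunction with
$Xv=\lambda v$ satisfies
$\langle\chi v,(X-\lambda)\chi v\rangle=\int|\nabla\chi|^2|v|^2$, and the same
is true with $\chi1_{\rm out}$ in place of $\chi$.

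For $t\le\mu+\Delta$ let $P$ project on $X<t$. We use $\chi P\chi$, and its
restriction to the outside, as trial operators in (\ref{G}). The density of
$P$, the differences $t-\lambda$, and $|\nabla\chi|^2$ are each at most
$\Lambda$. This gives the lower bounds in
\begin{align}
-2\Lambda^2S&\le G_{X^{\rm in}}(t)+G_{X^{\rm out}}(t)-G_X(t)\le0,
\label{cut1}\\
-2\Lambda^2S&\le G_{X^{\rm out}}(t)-\Tr\,1_{\rm out}(t-X)_+\le0 .
\label{cut2}
\end{align}
The upper bounds follow directly from (\ref{G}).

Outside $D$ the difference ${\bf A}-\bar{\bf A}$ has no curl and no circulation
around $D$. It is thus a gradient plus a constant vector, and
$\hat H_s^{\rm out}$ is gauge equivalent to $\bar H_s^{\rm out}$ with shifted
phases $\alpha$. We average over $\alpha$. This does not affect the inside,
where a change of $\alpha$ is a gauge transformation. A translation of
$\bar H_s$ only shifts $\alpha$, so the averaged diagonal of $(t-\bar H_s)_+$
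is constant. The trace in (\ref{cut2}) for $X=\bar H_s$ therefore averages to
\[
(N_\phi-N_D)\sum_n\big(t-(2n+1+sg^*)\bar B\big)_+ .
\]
For $|t-\mu|\le\Delta$ this is linear, with slope $(N_\phi-N_D)K_s$, where
$K_s$ counts the bands of spin $s$ below $\mu$.

By (\ref{hatmain}), the increment of $G_{\hat H_s}$ over $[\mu-\Delta,\mu]$ or
$[\mu,\mu+\Delta]$ is $N_\phi K_s\Delta$, with an error of at most $(8M+4)I$.
By (\ref{cut1}) and (\ref{cut2}), the increment of $G_{\hat H_s^{\rm in}}$ is
then $N_DK_s\Delta$, with a further error of at most $4\Lambda^2S$. The heat
kernel bound, and with it (\ref{shift}), remains valid under Dirichlet
conditions, so removing the hat again costs $2I$. Using the monotonicity of the
counting function, we find for the electron number in $D$
\begin{equation}
|N_e-KN_D|\le\frac{\cR(\Lambda)+8\Lambda^2S}{\Delta}.
\label{wall}
\end{equation}
The shape of the sample enters only through the boundary term $S$.

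One may now pass to the thermodynamic limit for stationary ergodic random
fields with finite second moments and $B_1<\bar B<B_2$. Here
$\bar B=\langle B\rangle$. For growing squares, (\ref{wall}) and the ergodic
theorem give, almost surely,
\begin{equation}
\limsup|\Phi-K|\le\frac{32\pi\Lambda}{\bar BB_1\Delta}\,
\langle\Lambda u+u^2\rangle .
\label{ergodic}
\end{equation}
Only the distribution of the fields at a single point is involved.

As an example let $V=0$, and let $B$ be Gaussian with variance $\beta^2$.
Suppose that $\mu>0$ lies on the $K$th plateau for every uniform field in
$(\bar B-d,\bar B+d)$, where $2\beta\le d<\bar B$. Choose
$B_{1,2}=\bar B\mp(d-\beta^2/d)$. The Landau levels are proportional to the
field, so we may take $\Delta=\mu\beta^2/2\bar Bd$. A standard normal variable
$Z$ obeys $\langle(Z-z)_+^j\rangle\le j!\,z^{-j-1}e^{-z^2/2}$ for $z>0$. With
$z=d/\beta-\beta/d$ and $j=1,2$, the bound (\ref{ergodic}) becomes
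\begin{equation}
\limsup|\Phi-K|\le C\,\frac\beta d\,e^{-d^2/2\beta^2},
\label{gauss}
\end{equation}
where $C$ depends only on $\mu$, $\bar B$ and $d$. Up to a constant, the right
side is the probability that $|B({\bf r})-\bar B|>d$. This is the size that a
local density approximation suggests for slowly varying fields. Here it is an
upper bound for every ergodic Gaussian field, whatever its correlation length.

The inequality (\ref{main}) also has a consequence in the infinite plane. On
the periodic sample, consider a gap $(E_-,E_+)$ of the set of bands, with $K$
bands below it. If the $j$th eigenvalue $\lambda$ of $H_+\oplus H_-$ lies in
this gap, it contributes $\lambda-E_-$ to the left side of (\ref{main}) when
$j\le KN_\phi$, and $E_+-\lambda$ otherwise. Hence, for $E$ in a band,
\begin{equation}
\sum_{\lambda<E}\dist(\lambda,\mbox{bands})\le\cR(\Lambda_E).
\label{LT}
\end{equation}
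Now let the fields be given in the plane, with $u\in L^1\cap L^2$. The flux
through a centred square is continuous in its side and tends to infinity, so it
is quantized for arbitrarily large squares. Any finite orthonormal family of
approximate eigenfunctions can be cut off inside such a square with arbitrarily
small error, and carried to the periodic sample by a gauge transformation. It
follows that the spectrum in the plane is discrete outside the bands and obeys
(\ref{LT}). For $B_1=B_2$ and $V_1=V_2$, this is a Lieb--Thirring inequality
for the eigenvalues split off the Landau levels by a magnetic perturbation.

So far we have dealt with the filling factor. The Kubo conductance can be
determined when $\mu$ lies in a true gap for all $\alpha$. Its average over
$\alpha$ at $\theta=0$ is then $e^2/h$ times the Chern number of the bundle of
occupied states, to which each filled Landau level of a uniform field
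contributes unity \cite{TKNN}. We give two conditions that ensure such a gap on
the periodic sample.

The first is that the excess be small locally. Take $V_1=0$, and suppose that
\[
\epsilon=\big\|(-\nabla^2+B_2)^{-1}u\big\|_\infty<1 .
\]
The Schur test and the diamagnetic inequality give
$u\le\epsilon(\Pi^2+B_2)\le\epsilon(X+2B_2)$ for each operator $X$ in
(\ref{hat}). Removing a hat thus multiplies each shifted eigenvalue
$\lambda_j+2B_2$ by a factor between $1-\epsilon$ and $1+\epsilon$. Put
$\kappa=(1+\epsilon)/(1-\epsilon)$ and $x_j=\lambda_j(\hat Q_-)+2B_2$. By
(\ref{susy}), $x_j$ lies between $2B_2/(1+\epsilon)$ and $2B_2/(1-\epsilon)$
for $j\le N_\phi$, and
\[
\kappa^{-1}(x_j+2B_1)\le x_{j+N_\phi}\le\kappa(x_j+2B_2)
\]
for all $j$. Induction gives, for $nN_\phi<j\le(n+1)N_\phi$,
\begin{equation}
\kappa^{-n-1}(E^{(1)}_{ns}+2B_2)\le\lambda_j(H_s)+2B_2
\le\kappa^{n+1}(E^{(2)}_{ns}+2B_2).
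\label{kato}
\end{equation}
If $\mu+2B_2$ avoids these intervals, then $\Phi=K$ exactly at $\theta=0$.
Suppose also that $\bar B\in[B_1,B_2]$, and deform $(B,V)$ linearly into
$(\bar B,0)$. The flux stays fixed and $u$ does not increase, so the gap stays
open. The Chern number is unchanged, and the Kubo conductance is $Ke^2/h$.
Unbounded fields and local reversals of $B$ are allowed here.

The second condition covers fields in which a large variation of $B$ is
compensated by $V$. It uses the Laplace transformations familiar from exactly
solvable magnetic problems \cite{NV}. Let $B$ and $V$ be of class $C^2$. Fix
$s$ and $k\ge1$, and introduce the local Landau levels
$\varepsilon_n({\bf r})=(2n+1+sg^*)B+V$. Assume that $W=\mu-\varepsilon_0>0$,
put $\zeta=\max|\nabla^2\ln W|/W$, and suppose that everywhere
\begin{equation}
\varepsilon_{k-1}+\tfrac12k(k-1)\zeta W<\mu<\varepsilon_k-\tfrac12k(k+1)\zeta W .
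\label{local}
\end{equation}
Define $a_j=W^{j/2}aW^{-(j+1)/2}$. Each $a_j$ is onto, and its kernel is
$W^{(j+1)/2}e^{-\psi}\ker\bar a$. Conjugating $a$ to $e^{-\xi}ae^{\xi}$
replaces $B$ by $B+\nabla^2\xi$. With $\xi=-\frac12(j+1)\ln W$, the identities
(\ref{a}) give
\begin{equation}
a_ja_j^\dagger=a_{j+1}^\dagger a_{j+1}+c_{j+1},\qquad
c_j=\frac{2B-j\nabla^2\ln W}{W}.
\label{laplace}
\end{equation}
Moreover $H_s-\mu=W^{1/2}(a_0^\dagger a_0-1)W^{1/2}$. Put
$p_n=\sum_{j=1}^n\min c_j$ and $q_n=\sum_{j=1}^n\max c_j$. Dividing
(\ref{local}) by $W$ shows that $q_{k-1}<1<p_k$.

Applying (\ref{laplace}) $k$ times, and discarding $N_\phi$ zero modes each
time, we see that eigenvalue number $kN_\phi+1$ of $a_0^\dagger a_0$ is at
least $p_k$. On the other hand, let $v_0$ belong to
${\cal K}=\ker(a_{k-1}\cdots a_0)$, a space of dimension $kN_\phi$, and put
$v_{j+1}=a_jv_j$. We claim that
$\|v_{j+1}\|^2\le(q_{k-1}-q_j)\|v_j\|^2$. This is true for $j=k-1$, because
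$v_k=0$. If it holds for $j+1$, then (\ref{laplace}) gives
$\|a_j^\dagger v_{j+1}\|^2\le(q_{k-1}-q_j)\|v_{j+1}\|^2$, and the claim for $j$
follows from $\|v_{j+1}\|^2=\langle v_j,a_j^\dagger v_{j+1}\rangle$. The case
$j=0$ shows that $H_s-\mu$ is negative on $W^{-1/2}{\cal K}$. Thus $\mu$ is not
an eigenvalue, exactly $kN_\phi$ states lie below it, and the Fermi projection
maps $W^{-1/2}{\cal K}$ isomorphically onto their span.

It remains to find the Chern number. The right inverses
$r_j=a_j^\dagger(a_ja_j^\dagger)^{-1}$ are gauge covariant and continuous in
$\alpha$. The map
\[
(\varphi_0,\ldots,\varphi_{k-1})\mapsto
\varphi_0+r_0\varphi_1+\cdots+r_0\cdots r_{k-2}\varphi_{k-1}
\]
identifies $\bigoplus_{j<k}\ker a_j$ with ${\cal K}$. The bundle of occupied
states is therefore isomorphic to $k$ copies of the lowest Landau level, and
electrons of spin $s$ contribute exactly $ke^2/h$. Condition (\ref{local}) is
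an explicit, finite-field counterpart of the gap conditions of
\cite{EH,Kordyukov,Charles}.

To sum up, the thermodynamic Hall plateaux of the ideal electron gas do not
depend on the fields being uniform, smooth, bounded or of one sign. The
inequality (\ref{main}) controls the TP and the filling factor at every
temperature through the integral of the excess of the fields over a window. At
zero temperature a hard wall adds only a boundary term, and a Gaussian magnetic
field moves the filling factor by at most a Gaussian tail. The Kubo conductance
is exactly quantized under either of the two gap conditions above. When the gap
is closed, our bounds concern the filling factor alone and do not establish
localization. Interactions have been neglected throughout, and the numerical
constants have not been optimized.

\end{document}
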